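\documentclass[onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{An Optimal Quantum Complementarity Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In its updated form, the quantum complementarity principle bounds the wave and particle behaviors of a $d$-path quanton by a constant. Its standard instance is $C+P\le d-1$, where $C$ is the $l_1$-norm coherence and $P$ is the associated predictability. The gap in this inequality is commonly identified with the robustness of entanglement $R$, but that identification fails outside the Schmidt basis. Here we determine the true trade-off among the three quantities. For every dimension and every allowed pair $(C,P)$, we obtain the exact maximum of $R$. In particular, with $m=d-P$, all states satisfy
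$\arccos\sqrt{(1+C)/m}+\arccos\sqrt{(1+R)/m}\ge\arccos\sqrt{1/m}$,
and the whole boundary curve is attained whenever $m$ is an integer. This yields the best possible bound on $C+P$ at given entanglement. We also prove that $C+P+(\sum_{k\ge2}\sqrt{\lambda_k})^2\le d-1$, where $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of the quanton's state. The added term is an entanglement monotone, and it is optimal within a factor of two for every spectrum. The principle thus takes the following form: \textit{at each instant, the wave behavior, the particle behavior and the entanglement of a quanton lie below a surface fixed by quantum mechanics, and every point of this surface is reached by some state preparation.}
\end{abstract}

\maketitle

\section{Introduction}

Complementarity entered quantum theory with Bohr's Como lecture \cite{Bohr}, as a qualitative restriction on what one experimental arrangement can reveal. Half a century later, Wootters and Zurek \cite{WZ} described the intermediate regime in which both path and interference are partially observed. The two-path inequalities of Greenberger and Yasin \cite{GY} and of Englert \cite{Englert} followed. For more paths, D\"urr \cite{Durr} and Englert \textit{et al.} \cite{EKKC} listed the properties required of wave and particle measures, and quantum coherence \cite{BCP} became the usual measure of wave behavior \cite{Bera}.

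Building on Ref.~\cite{BCM}, Starke, Basso and Maziero \cite{SBM} reformulated the principle as a constraint on the density matrix $\rho$ at one instant. Their working relation is
\begin{equation}
C+P\le d-1,\qquad C=\sum_{j\ne k}|\rho_{jk}|,\qquad P=d-1-\sum_{j\ne k}\sqrt{\rho_{jj}\rho_{kk}},
\label{old}
\end{equation}
with $\rho$ written in the path basis. They complete it with the gap $E_{l_1}=d-1-C-P$, which they describe as the robustness of entanglement of a purification. However, the theorem behind this description \cite{BM} is stated in the Schmidt basis, where $C=0$. When the quanton has coherence, $E_{l_1}$ can differ from the robustness, and a beam splitter alone can increase it (Sec.~\ref{exp}).

Other three-term relations are known. Jakob and Bergou \cite{JB} and Roy \textit{et al.} \cite{Roy} obtained identities involving the I-concurrence, which for $d>2$ use the Hilbert--Schmidt coherence instead of $C$. Singh \textit{et al.} \cite{Singh} bounded $C$ by the linear entropy, and Zhang \textit{et al.} \cite{Zhang} added a predictability that depends only on the most likely path. Tsui and Kim \cite{TK} and Bai and Du \cite{BD} treated general coherence measures, with the third term defined as the gap. Further recent formulations appear in Refs.~\cite{Sun,Acalapati,EPL}.

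The closest work is that of Qureshi \cite{Qureshi}, who completed the $l_1$ relations with two quantities equivalent to
\begin{equation}
\mathcal E_Q=\frac{d-1-P-C}{d-1},\qquad \mathcal E=\frac{\sqrt{(d-1-P)^2-C^2}}{d-1}.
\label{qur}
\end{equation}
The 2026 review \cite{Review} notes that neither has been proved to be an entanglement monotone in general. We will see that neither is one. To our knowledge, the sharp constraint that entanglement places on the two measures of Eq.~\eqref{old} has not been determined for $d>2$. We obtain it here for the robustness, in all dimensions.

The article proceeds as follows. Section~\ref{main} derives the optimal relations and states the resulting principle. Section~\ref{exp} applies them to interferometers with imperfect path markers, and Sec.~\ref{fin} contains our conclusions.

\section{An Optimal Quantum Complementarity Principle}
\label{main}

Let $\rho$ be any density matrix on $\mathbb C^d$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. The robustness of entanglement of a purification of $\rho$ is \cite{VT}
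\begin{equation}
R=\sum_{j\ne k}\sqrt{\lambda_j\lambda_k}=S^2-1,\qquad S=\Tr\sqrt\rho .
\end{equation}
We also use the path amplitudes $a_j=\sqrt{\rho_{jj}}$, which form a unit vector $a$, and the abbreviations
\begin{equation}
m=d-P=\Big(\sum_j a_j\Big)^2\in[1,d],\qquad \ell=\sqrt{1+C}=\Big(\sum_{j,k}|\rho_{jk}|\Big)^{1/2}.
\end{equation}
The number $m$ counts the paths effectively in use: it equals $n$ when $n$ paths are equally likely and the others are empty. In this notation, Eq.~\eqref{old} reads $C\le m-1$.

We first solve the problem for fixed path probabilities. We then optimize over all probabilities with the same predictability.

\subsection{Fixed path probabilities}

For $\beta\ge0$, define
\begin{equation}
\varphi(x)=\sqrt{1+\beta^2+2\beta x},\qquad
h_a(\beta)=\max\Big\{\sum_j a_j\varphi(u_j):\ u_j\ge0,\ \|u\|\le1\Big\},
\label{h}
\end{equation}
where $\|\cdot\|$ is the Euclidean norm.

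\medskip\noindent\textbf{Lemma 1.} \textit{Every state with path amplitudes $a$ satisfies $S+\beta\ell\le h_a(\beta)$. For each $a$ and $\beta$, equality holds for some state with these amplitudes and nonnegative matrix elements.}

\medskip\noindent\textit{Proof.} Let $y_j$ be the $j$th column of $\sqrt\rho$ with each entry replaced by its modulus, and let $e_j$ be the standard basis vectors. Then
\begin{equation}
\|y_j\|=a_j,\qquad S=\sum_j e_j\cdot y_j,\qquad |\rho_{jk}|\le y_j\cdot y_k .
\end{equation}
Summing the last relation gives $\ell\le\|\sum_jy_j\|=\sum_j u\cdot y_j$, where $u$ is the nonnegative unit vector along $\sum_jy_j$. By the Cauchy--Schwarz inequality,
\begin{equation}
S+\beta\ell\le\sum_j(e_j+\beta u)\cdot y_j\le\sum_ja_j\|e_j+\beta u\|=\sum_ja_j\varphi(u_j)\le h_a(\beta).
\end{equation}

For $\beta=0$, the diagonal state gives equality. For $\beta>0$, let $u$ be a maximizer in Eq.~\eqref{h}. The objective increases strictly with each $u_j$ for which $a_j>0$. Hence $\|u\|=1$, and $u_j=0$ whenever $a_j=0$.

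The Karush--Kuhn--Tucker conditions give a multiplier $\nu\ge0$ such that $a_j\varphi'(u_j)\le2\nu u_j$, with equality if $u_j>0$. Since $\varphi'=\beta/\varphi>0$, these force $\nu>0$ and $u_j>0$ whenever $a_j>0$. Thus, for all $j$,
\begin{equation}
\beta a_j=2\nu u_j\varphi(u_j).
\label{kkt}
\end{equation}
Now put
\begin{equation}
\rho=X^2,\qquad X=\frac{2\nu}{\beta}\big[\diag(u)+\beta uu^{\mathsf T}\big].
\label{ext}
\end{equation}
The matrix $X$ is positive semidefinite and has nonnegative entries. Its $j$th column is $y_j=(2\nu/\beta)u_j(e_j+\beta u)$, which has norm $a_j$ by Eq.~\eqref{kkt}. So $\rho$ is a state with the required diagonal. Moreover, $\rho_{jk}=y_j\cdot y_k$, the vector $y_j$ is parallel to $e_j+\beta u$, and $\sum_jy_j$ is parallel to $u$. Every inequality above is therefore an equality. $\square$

\subsection{Fixed predictability}

Given $m\in[1,d]$, let $n=\lfloor m\rfloor$ and
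\begin{equation}
a_+=\frac{\sqrt m+\sqrt{(n+1-m)/n}}{n+1},\qquad a_-=\frac{\sqrt m-\sqrt{n(n+1-m)}}{n+1}.
\end{equation}
These numbers satisfy $0\le a_-<a_+$, $na_++a_-=\sqrt m$ and $na_+^2+a_-^2=1$. Let $a^*$ be the amplitude vector with $n$ entries $a_+$, one entry $a_-$, and zeros elsewhere. If $m=d$, then $a_-=0$ and that entry is omitted. This vector uses as few paths as its predictability allows.

Averaging the first $n$ entries of $u$ does not increase $\|u\|$. By concavity of $\varphi$, it also does not decrease the objective in Eq.~\eqref{h} for $a=a^*$. Hence $h_{a^*}(\beta)$ equals
\begin{equation}
H_m(\beta)=\max_{0\le t\le\pi/2}\bigg[na_+\sqrt{1+\beta^2+\frac{2\beta\cos t}{\sqrt n}}+a_-\sqrt{1+\beta^2+2\beta\sin t}\bigg].
\label{H}
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \textit{If $\sum_ja_j=\sqrt m$, then $h_a(\beta)\le H_m(\beta)$ for all $\beta\ge0$.}

\medskip\noindent\textit{Proof.} For $\beta=0$ both sides equal $\sqrt m$, so let $\beta>0$. Let $u^*$ and $\nu>0$ be the maximizer and the multiplier for $a^*$, and define
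\begin{equation}
\psi(x)=\max_{v\ge0}\big[x\varphi(v)-\nu v^2\big],\qquad x\ge0 .
\end{equation}
The bracket is strictly concave in $v$, and its maximizer $v(x)$ solves $\beta x=2\nu v\varphi(v)$. By Eq.~\eqref{kkt}, $v(a_j^*)=u_j^*$. It follows that
\begin{equation}
h_a(\beta)\le\nu+\sum_j\psi(a_j),\qquad H_m(\beta)=\nu+\sum_j\psi(a_j^*).
\label{dual}
\end{equation}
We have $\psi(0)=0$ and $\psi'(x)=\varphi(v(x))$. Writing $z=\psi'(x)$, the equation for $v(x)$ becomes
\begin{equation}
x=\frac{\nu}{\beta^2}\,z\,(z^2-1-\beta^2),\qquad z\ge\sqrt{1+\beta^2}.
\end{equation}
This function of $z$ is increasing and convex. Its inverse $\psi'$ is therefore concave.

To compare the two sums in Eq.~\eqref{dual}, we use a sign-change argument of the type introduced by Karlin and Novikoff \cite{KN}. For $s\ge0$, let $N(s)$ and $N^*(s)$ count the entries of $a$ and $a^*$ that exceed $s$, and put $\Delta=N-N^*$. The two vectors have the same sum and the same norm, so
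\begin{equation}
\int_0^\infty\!\Delta\,ds=\int_0^\infty\! s\Delta\,ds=0,\qquad
\sum_j\big[\psi(a_j)-\psi(a_j^*)\big]=\int_0^\infty\!\psi'\Delta\,ds .
\label{mom}
\end{equation}
If $\Delta\ge0$ everywhere, it vanishes almost everywhere and we are done. Otherwise, let $s_1=\inf\{s:\Delta(s)<0\}$. Then $\Delta\ge0$ on $[0,s_1)$. Since $N^*=0$ on $[a_+,\infty)$, we also have $\Delta\ge0$ there, and $s_1<a_+$.

On $[0,a_+)$, the function $N^*$ takes only the values $n$ and $n+1$. Once the nonincreasing integer $N$ falls below $N^*$, it stays at most $n$. Thus $\Delta\le0$ on $(s_1,a_+)$.

Let $L$ be the affine function that agrees with $\psi'$ at $s_1$ and $a_+$. By concavity, $\psi'-L$ is nonnegative between these points and nonpositive outside them. Equation~\eqref{mom} now gives $\int\psi'\Delta\,ds=\int(\psi'-L)\Delta\,ds\le0$, and Eq.~\eqref{dual} completes the proof. $\square$

\medskip
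Together, the two lemmas give the exact trade-off.

\medskip\noindent\textbf{Theorem 1.} \textit{Every state of a $d$-path quanton satisfies}
\begin{equation}
\sqrt{1+R}\le\inf_{\beta\ge0}\Big[H_{d-P}(\beta)-\beta\sqrt{1+C}\Big].
\label{exact}
\end{equation}
\textit{For every $P\in[0,d-1]$ and every $C\in[0,d-1-P]$, some state with these values attains equality.}

\medskip\noindent\textit{Proof.} The inequality follows from Lemmas 1 and 2. For attainment, let $\mathcal S$ be the compact convex set of states with amplitudes $a^*$ and nonnegative entries. On $\mathcal S$, both $S$ and $\ell=(\sum_{j,k}\rho_{jk})^{1/2}$ are continuous and concave. Hence
\begin{equation}
f(x)=\max\{S(\rho):\rho\in\mathcal S,\ \ell(\rho)\ge x\},\qquad x\le\sqrt m,
\end{equation}
is concave, nonincreasing and upper semicontinuous. The constraint can always be met, because the pure state in $\mathcal S$ with components $a_j^*$ has $\ell=\sqrt m$.

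By Lemma 1, $\sup_x[f(x)+\beta x]=H_m(\beta)$ for $\beta\ge0$. This supremum is infinite for $\beta<0$. A closed concave function is the infimum of its affine majorants \cite{Rock}, so $f(x)=\inf_{\beta\ge0}[H_m(\beta)-\beta x]$.

Take a state attaining $f(\sqrt{1+C})$. If its coherence exceeds $C$, mix it with its diagonal part until the coherence equals $C$. This preserves $P$. It does not decrease $S$, because $S$ is concave and takes its largest value $\sqrt m$ on the diagonal part. The resulting state attains Eq.~\eqref{exact}. $\square$

\medskip
No inequality in $C$, $P$ and $R$ can therefore bound $R$ more tightly. The dimension enters only through $m=d-P$.

The theorem also applies when the quanton and its partner share a mixed state. Such a state arises from a purification by a local operation on the partner, so its robustness is at most $S^2-1$, and Eq.~\eqref{exact} holds for it.

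Two substitutions preserve both validity and optimality. One may replace $R$ by twice the negativity, which is a monotone equal to $R$ on pure states \cite{VW}. One may also replace $C$ by the robustness of coherence, which is at most $C$ and equals $C$ for matrices with nonnegative entries \cite{Piani}.

\subsection{Relations in closed form}

Lemma 1 with $\beta=0$ gives $1\le S\le\sqrt m$, and Eq.~\eqref{old} gives $1\le\ell\le\sqrt m$. We can thus define angles $0\le\theta_C,\theta_R\le\theta<\pi/2$ by
\begin{equation}
\cos^2\theta_C=\frac{1+C}{d-P},\qquad\cos^2\theta_R=\frac{1+R}{d-P},\qquad\cos^2\theta=\frac1{d-P}.
\end{equation}

\medskip\noindent\textbf{Corollary 1.} \textit{Every state satisfies}
\begin{equation}
\theta_C+\theta_R\ge\theta .
\label{angle}
\end{equation}
\textit{If $d-P$ is an integer, equality is attained for every allowed $C$.}

\medskip\noindent\textit{Proof.} Jensen's inequality and $a\cdot u\le1$ give $h_a(\beta)\le\sqrt m\,\varphi(1/\sqrt m)$. By Lemma 1,
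\begin{equation}
\cos\theta_R+\beta\cos\theta_C\le\sqrt{1+\beta^2+2\beta\cos\theta}\qquad(\beta\ge0).
\label{cos}
\end{equation}
Suppose that $\theta_R+\theta_C<\theta$. Choose $x>\theta_R$ and $y>\theta_C$ with $x+y=\theta$, and set $\beta=\sin x/\sin y$. The right side of Eq.~\eqref{cos} is then $\sin\theta/\sin y=\cos x+\beta\cos y$. This is strictly smaller than the left side, a contradiction.

For integer $m$, let $\ket{+_m}$ be the uniform superposition of $m$ paths, and let $I_m$ project onto these paths. The states
\begin{equation}
\rho_{m,g}=g\ket{+_m}\bra{+_m}+(1-g)\frac{I_m}{m},\qquad0\le g\le1,
\label{sym}
\end{equation}
have $P=d-m$ and $C=g(m-1)$. Their largest eigenvalue is $\cos^2\theta_C$, and the remaining $m-1$ eigenvalues on these paths are equal. So $S=\cos\theta_C+\sqrt{m-1}\sin\theta_C=\sqrt m\cos(\theta-\theta_C)$, which is equality in Eq.~\eqref{angle}. $\square$

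\medskip
Equation~\eqref{angle} has the form of the Landau--Pollak inequality \cite{LP}. At $P=0$, its extremal states are those of Singh \textit{et al.} \cite{Singh}, and its boundary is the curve that Bagan \textit{et al.} \cite{Bagan} found for path and phase guessing probabilities. The new feature is that predictability enters by replacing $d$ with $d-P$. This lets us sharpen the constant in Eq.~\eqref{old}.

\medskip\noindent\textbf{Corollary 2.} \textit{Every state satisfies}
\begin{equation}
C+P\le\alpha(d,R)=d-1-\frac1d\Big[\sqrt{(d-1)(1+R)}-\sqrt{d-1-R}\Big]^2,
\label{alpha}
\end{equation}
\textit{and equality is attained for every $R\in[0,d-1]$.}

\medskip\noindent\textit{Proof.} The gap in Eq.~\eqref{old} is $E_{l_1}=m-\ell^2=m\sin^2\theta_C$. By Eq.~\eqref{angle},
\begin{equation}
\sqrt{E_{l_1}}\ge\sqrt m\sin(\theta-\theta_R)=q(1/m),\qquad q(x)=S\sqrt{1-x}-\sqrt{1-S^2x}.
\end{equation}
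Since $S\ge1$, we have $q(0)\ge0$ and $q'(x)=S^2/(2\sqrt{1-S^2x})-S/(2\sqrt{1-x})\ge0$. Thus $q(1/m)\ge q(1/d)\ge0$, which gives Eq.~\eqref{alpha}. The states $\rho_{d,g}$ give equality throughout, and their robustness covers $[0,d-1]$. $\square$

\medskip
The function $\alpha(d,R)$ decreases strictly from $d-1$ at $R=0$ to zero at $R=d-1$. Hence Eq.~\eqref{alpha} improves Eq.~\eqref{old} for every mixed $\rho$. A further closed form covers the regime of high predictability.

\medskip\noindent\textbf{Proposition 1.} \textit{Every state satisfies}
\begin{equation}
P+\sqrt{C^2+R^2}\le d-1,
\label{circle}
\end{equation}
\textit{with equality for pure states, diagonal states and states supported on two paths.}

\medskip\noindent\textit{Proof.} The minors $D_{jk}=\rho_{jj}\rho_{kk}-|\rho_{jk}|^2$, with $j<k$, are the diagonal elements of $\rho\otimes\rho$ restricted to the antisymmetric subspace. The eigenvalues of this restriction are $\lambda_j\lambda_k$, with $j<k$. Any positive matrix $M$ obeys $\sqrt{M_{ii}}\ge(\sqrt M)_{ii}$, so $\sum_{j\ne k}\sqrt{D_{jk}}\ge R$. The triangle inequality in the plane gives
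\begin{equation}
d-1-P=\sum_{j\ne k}\sqrt{|\rho_{jk}|^2+D_{jk}}\ge\Big[C^2+\Big(\sum_{j\ne k}\sqrt{D_{jk}}\Big)^2\Big]^{1/2}\ge\sqrt{C^2+R^2}.
\end{equation}
In each of the listed cases both steps are equalities. $\square$

\medskip
For $P\ge d-2$, two-path states realize all allowed pairs $(C,P)$. In that range, Eq.~\eqref{circle} is therefore the closed form of Theorem 1.

The proposition also clarifies the meaning of $\mathcal E$ in Eq.~\eqref{qur}. The states $\diag(1/2,1/2,0)$ and $(I_3-\ket{+_3}\bra{+_3})/2$ have the same spectrum, but they give $(d-1)\mathcal E=1$ and $\sqrt3$, respectively. So $\mathcal E$ is not invariant under local unitaries for any $d\ge3$, and it is not an entanglement monotone. By Proposition 1, its minimum over unitaries on the quanton is exactly $R/(d-1)$, which is one.

\subsection{An additive relation for a known spectrum}

The whole spectrum of $\rho$ is conserved as the quanton crosses beam splitters and phase shifters. It is then natural to ask how large an additive entanglement term can be when the spectrum is known. Define
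\begin{equation}
T=\sum_{k\ge2}\sqrt{\lambda_k}=S-\sqrt{\lambda_1}.
\end{equation}
The function $T^2=\min_i(\sum_{k\ne i}\sqrt{\lambda_k})^2$ is a minimum of concave functions. It is symmetric in the eigenvalues and vanishes on pure $\rho$. By Vidal's theorem \cite{Vidal}, any such concave symmetric function of the Schmidt coefficients defines an entanglement monotone through its convex roof.

\medskip\noindent\textbf{Theorem 2.} \textit{Every state satisfies}
\begin{equation}
C+P+T^2\le d-1 .
\label{spec}
\end{equation}
\textit{Conversely, for every spectrum there is a state with $C+P+T(T+\sqrt{\lambda_2})\ge d-1$.}

\medskip\noindent\textit{Proof.} We must show that $E_{l_1}=m-\ell^2\ge T^2$. Empty paths affect neither side, so we discard them. Put $w_j=a_j/\sqrt m$ and $\Omega=\diag(w)$, so that $\Tr\Omega=1$. Define the Hermitian matrix
\begin{equation}
K_{jk}=\sqrt{w_jw_k}\,\frac{\rho_{jk}}{|\rho_{jk}|},
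\end{equation}
where the phase is set to $1$ if $\rho_{jk}=0$. It obeys $K_{jj}=(K^2)_{jj}=w_j$. Let $x_i$ and $\ket{v_i}$ be its eigenvalues and orthonormal eigenvectors, and set
\begin{equation}
\kappa_i=\bra{v_i}\Omega\ket{v_i},\qquad b_i=\bra{v_i}\Omega^{-1/2}\rho\,\Omega^{-1/2}\ket{v_i},\qquad\sigma_i=\sqrt{b_i\kappa_i}.
\end{equation}
We have $\Tr K^2=1$ and $\Tr\Omega K=\Tr\Omega K^2$. Also $\sum_ib_i=\sum_ja_j^2/w_j=m$ and $\sum_ib_ix_i=\Tr(\Omega^{-1/2}\rho\,\Omega^{-1/2}K)=\ell^2$. Therefore
\begin{equation}
\sum_ix_i^2=1,\qquad\sum_i\kappa_i(1+x_i-x_i^2)=1,\qquad\sum_ib_i(1-x_i)=E_{l_1}.
\label{sums}
\end{equation}

The identity $\sqrt\rho=\sum_i\sqrt\rho\,\Omega^{-1/2}\ket{v_i}\bra{v_i}\Omega^{1/2}$ writes $\sqrt\rho$ as a sum of terms of rank at most one, with trace norms $\sigma_i$. Hence $T+\sqrt{\lambda_1}\le\sum_i\sigma_i$. By the Eckart--Young--Mirsky theorem \cite{Bhatia}, $T$ is the trace-norm distance from $\sqrt\rho$ to the matrices of rank at most one. Removing the largest term thus gives $T\le\sum_i\sigma_i-\max_i\sigma_i$. With $s=\max\{\sqrt{\lambda_1},\max_i\sigma_i\}$, we obtain
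\begin{equation}
T+s\le\sum_i\sigma_i,\qquad\sigma_i\le s,\qquad T\kappa_i\le s .
\label{s}
\end{equation}
The last inequality holds because $T\kappa_i\le\sqrt m\max_jw_j=\max_ja_j\le\sqrt{\lambda_1}$.

We claim that, for each $i$,
\begin{equation}
b_i(1-x_i)+T^2\kappa_i(1+x_i-x_i^2)+2Tsx_i^2\ge2T\sigma_i .
\label{point}
\end{equation}
Note that $|x_i|\le1$ by Eq.~\eqref{sums}. We drop the index and consider two cases.

If $x\ge0$, then $(1-x)(1+x-x^2)=1-2x^2+x^3\ge(1-x^2)^2$. By the inequality of arithmetic and geometric means, the first two terms sum to at least $2T\sigma(1-x^2)$. The third term is at least $2T\sigma x^2$.

If $x<0$, we use $s\ge T\kappa$ to bound the left side below by $b(1-x)+T^2\kappa(1+x+x^2)$. This is at least $2T\sigma\sqrt{1-x^3}\ge2T\sigma$.

Summing Eq.~\eqref{point} and using Eqs.~\eqref{sums} and \eqref{s} gives $E_{l_1}+T^2+2Ts\ge2T(T+s)$. This proves Eq.~\eqref{spec}.

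For the converse, pure states give equality, so assume that the spectrum has rank $r\ge2$. We use only $r$ paths, and now choose
\begin{equation}
w_1=\frac{\sqrt{\lambda_2}}{T+\sqrt{\lambda_2}},\qquad w_k=\frac{\sqrt{\lambda_k}}{T+\sqrt{\lambda_2}}\quad(2\le k\le r).
\end{equation}
These weights are nonincreasing and sum to one. Let $M=\diag(1/w_j)-J$, where all entries of $J$ equal $1$. For any state on these paths, the Cauchy--Schwarz inequality gives
\begin{equation}
E_{l_1}\le\sum_j\frac{\rho_{jj}}{w_j}-\sum_{j,k}\rho_{jk}=\Tr\rho M .
\end{equation}
The same inequality shows that $M\ge0$. In addition, $Mw=0$ and $M\le\diag(1/w_j)$. The increasingly ordered eigenvalues of $M$ thus satisfy $\mu_1=0$ and $\mu_k\le1/w_k$. Let $\rho$ have eigenvalue $\lambda_k$ on the $k$th eigenvector of $M$. Then $E_{l_1}\le\sum_{k=2}^r\lambda_k/w_k=T(T+\sqrt{\lambda_2})$. $\square$

\medskip
Since $\sqrt{\lambda_2}\le\min\{T,1\}$, the smallest gap compatible with a given spectrum lies between $T^2$ and $\min\{2T^2,T^2+T\}$. No function of the spectrum larger than $2T^2$ can be added to Eq.~\eqref{old}, and $T^2$ is asymptotically exact for large $T$. In particular, the coefficient of $T^2$ in Eq.~\eqref{spec} is the best one valid in all dimensions.

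These results lead us to the following statement of the principle. \textit{For a state preparation $\rho_t$, the wave behavior $C$, the particle behavior $P$ and the entanglement $R$ of a quanton lie on or below the surface of Eq.~\eqref{exact}, and every point of that surface is realized by some preparation. In particular, $C(\rho_t)+P(\rho_t)\le\alpha(d,R)$, with the same bound at all times during which the quanton evolves unitarily.}

This formulation has two advantages. First, its third quantity is defined independently of the other two and of the path basis. It is thus a restriction that can be tested, whereas $C+P+E_{l_1}=d-1$ holds by the definition of $E_{l_1}$. Second, it gives the best possible upper bound on the robustness of entanglement between the quanton and any other system from the two local quantities $C$ and $P$.

\section{Interferometric experiments in the light of the optimal principle}
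\label{exp}

\subsection{Biased Mach--Zehnder interferometer with an imperfect marker}

Consider a beam splitter with positive amplitudes $\tau$ and $r$, where $\tau^2+r^2=1$, followed by a path marker. The state inside the interferometer is
\begin{equation}
\ket\Psi=\tau\ket0\ket{\eta_0}+ir\ket1\ket{\eta_1},\qquad g=\langle\eta_0|\eta_1\rangle\in[0,1].
\end{equation}
For a photon, $g$ can be tuned by rotating the polarization in one arm. From the reduced state we find
\begin{equation}
C=2\tau rg,\qquad P=1-2\tau r,\qquad R=2\tau r\sqrt{1-g^2},\qquad E_{l_1}=2\tau r(1-g).
\end{equation}
The examples of Ref.~\cite{SBM} have either no marker ($g=1$) or a perfect one ($g=0$). These are precisely the cases in which $E_{l_1}=R$. For any other marker, $C+P+R>1$, and this sum reaches $\sqrt2$ at $\tau=r=g=2^{-1/2}$. In contrast, Eq.~\eqref{circle} holds with equality for all parameters, in agreement with the known two-path triality \cite{JB}.

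\subsection{Unruh's experiment with an imperfect marker}

Unruh's arrangement \cite{Unruh} places two balanced interferometers in sequence. Let us insert the above marker in the first one. There the quanton's state is $g\ket\psi\bra\psi+(1-g)I_2/2$, where $\ket\psi$ is the unmarked superposition. The optics leading into the second interferometer map $\ket\psi$ to a single path, so the state becomes $\diag(1+g,1-g)/2$. The pair $(C,P)$ changes as
\begin{equation}
(g,\,0)\ \longrightarrow\ \big(0,\,1-\sqrt{1-g^2}\big).
\end{equation}
For $0<g<1$, the gap $E_{l_1}$ grows from $1-g$ to $\sqrt{1-g^2}$, although only a local unitary has acted. Hence neither $E_{l_1}$ nor $\mathcal E_Q=E_{l_1}/(d-1)$ is an entanglement monotone. The robustness stays equal to $\sqrt{1-g^2}$. Equation~\eqref{alpha} then gives $C+P\le g$ throughout the apparatus after the marker, with equality in the first interferometer.

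\subsection{Multipath interferometer}

Finally, let $m\ge2$ of the $d$ paths be open and equally illuminated, with marker states of common overlap $g$. The quanton is then in the state $\rho_{m,g}$ of Eq.~\eqref{sym}. Varying $g$ sweeps the optimal boundary at $P=d-m$, along which
\begin{equation}
C=g(m-1),\qquad R=\frac1m\Big[\sqrt{1+(m-1)g}+(m-1)\sqrt{1-g}\Big]^2-1 .
\end{equation}

For example, suppose that a quanton with any $d\ge3$ is found to have $P=d-3$ and $C=1$. Its robustness of entanglement with any other system is then at most $5/3$, and three open paths with $g=1/2$ attain this value. Reading the gap as the robustness would give $R=1$.

The shape of the boundary changes with $m$. In the variables $C/(m-1)$ and $R/(m-1)$, it is a quarter circle for $m=2$. As $m\to\infty$ these variables tend to $g$ and $1-g$, and the boundary becomes a straight line. The additive relation $C+P+R=d-1$ is thus recovered, to leading order in $m$, as the boundary of the allowed region.

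\section{Final remarks}
\label{fin}

The updated complementarity principle bounds wave and particle behaviors by a constant that depends only on the dimension. We have replaced this constant, for the $l_1$ measures, by the exact limit set by the robustness of entanglement. The limit is known for every dimension, coherence and predictability, and it takes an elementary form when $d-P$ is an integer or at most two. Since every predictability measure is a function of the path probabilities, Lemma 1 also reduces the corresponding problem for other such measures to an optimization over those probabilities.

For a fixed spectrum, we have found an additive entanglement term that is optimal within a factor of two and asymptotically exact. Its exact optimal value for a general spectrum remains open. Our results concern the path information available before the marker is measured, and we have not determined the analogous boundary for the distinguishability obtained by measuring it.

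\end{document}
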